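\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Three-form multiplets and Plateau Inflation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
\noindent
The stabilizer of supergravity inflation can be viewed as a three-form multiplet, and the shift symmetry has been argued to force its coupling to the inflaton to be a mass term. We determine the general coupling for any number of three-forms, allowing the shift to act on them. For a periodic inflaton and one three-form with quantized flux, the mass term is indeed unique, to all orders in derivatives. For two three-forms there is also a discrete family of couplings with hyperbolic monodromy. They give stable supergravity models in which an axion with a sub-Planckian decay constant rolls on a Starobinsky or $\alpha$-attractor plateau. The exponent of the plateau is quantized in units of the inverse axion period, and its form survives corrections that respect the symmetry.
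\end{abstract}

\newpage

\section{Introduction and Conclusions}

A period of inflation \cite{inflation} needs a scalar potential that stays flat over a long distance, often longer than the Planck mass (which we set to one). The flatness is best understood when the inflaton $\varphi$ is an axion \cite{freese}, whose shift by one period is a gauge symmetry. Such a field can still roll through many periods if its potential has several branches, permuted by the shift \cite{monodromy}. In four dimensions the branches are labelled by the flux of a three-form gauge field \cite{dvali,ks}.

In supergravity one usually takes a shift-symmetric K\"ahler potential for the inflaton superfield $\Phi$ and couples it to a stabilizer $S$ \cite{kyy,klr},
\begin{equation}
W = S f(\Phi) \ , \qquad V = |f(\varphi)|^2 \ . \label{klr}
\end{equation}
Dudas \cite{dudas} identified $S$ with a three-form multiplet. The coupling $f=m\Phi$ then preserves the shift symmetry, and he argued that no other coupling is compatible with both this symmetry and three-form gauge invariance. The argument compares two families of couplings, and it takes the three-form to be inert under the shift.

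The resulting potential is quadratic, and it is now excluded by the bound $r<0.036$ on the tensor-to-scalar ratio \cite{bk}. The data allow plateau potentials such as
\begin{equation}
V = \mu^2 \left(1-e^{-a\varphi}\right)^2 \ , \label{plateau}
\end{equation}
which is the Starobinsky model \cite{starobinsky} for $a^2=2/3$ and an $\alpha$-attractor \cite{alpha} for $a^2=2/(3\alpha)$. A three-form version of the Starobinsky model was also given in \cite{dudas}, but its shift symmetry acts on the partner of the inflaton and does not protect the plateau.

This leaves the question of which inflaton potentials the three-form mechanism really allows. We answer it for $n$ three-forms on which the shift may act nontrivially. The results are the following.
\begin{itemize}
\item With any matter content and any number of derivatives, the undifferentiated inflaton and the fluxes enter only through one term, linear in a vector $\rho(\varphi)$ that obeys $\rho'=N\rho+m$. Here $N$ is a constant real matrix and $m$ a constant real vector. In two-derivative supergravity we obtain the general $K$ and $W$, eq.~(\ref{general}).
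\item If the fluxes are quantized and $\varphi$ has period $\ell$, then $e^{\ell N}\in SL(n,\mathbb Z)$. For $n=1$ this forces $N=0$ and proves the uniqueness proposed in \cite{dudas}. Without quantization uniqueness fails, and Starobinsky supergravity is itself a counterexample.
\item For $n=2$ the potential can contain $e^{\pm a\varphi}$, precisely when
\begin{equation}
2\cosh (a\ell) = t \ , \qquad t=3,4,5,\dots \label{quant}
\end{equation}
For every $a$ and $t$ we construct models that approach (\ref{plateau}) when the membrane charge is small, with all other scalars stabilized along the whole trajectory. The Starobinsky exponent is obtained with a decay constant $\ell/2\pi\simeq 0.19$.
\item As long as the other fields stay stabilized, symmetric corrections affect the leading slow-roll predictions at given $a$ through a single number, eq.~(\ref{nsr}).
\end{itemize}
Two three-forms are thus necessary and sufficient to make the Starobinsky plateau natural in the sense of \cite{ks,dudas}. These are results in effective field theory. We show that the required monodromy occurs in type IIB flux compactifications, but we do not construct a string model of inflation.

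Several earlier works are close to ours. Invariant combinations $\rho$ of fluxes and axions were found in type II compactifications in \cite{biv,himz}, where the monodromy is unipotent and $\rho$ is a polynomial. Three-form formulations of general flux superpotentials were built in \cite{flms,lmms}. Other potentials can be produced by a suitably chosen series in the four-form field strength \cite{dvali,dkl}, also in rigid supersymmetry \cite{ny}, but their shape is then an input. Backreaction of heavy fields flattens the potential \cite{dhsw}, and a recent analysis with stabilized moduli finds $r\simeq0.047$ \cite{ccw}. Plateaus along \emph{noncompact} directions are known to arise from scaling symmetries \cite{scaling} and from flux potentials for saxions \cite{pl}. In particular, Guendelman \cite{guendelman} and Karananas \cite{karananas} obtained a dilaton plateau from an integration constant, which is the bosonic counterpart of our unquantized $n=1$ case. Twists by $e^{\varphi N}$ are familiar from Scherk--Schwarz reductions \cite{ss}. Elliptic twists were applied to inflation in \cite{hlm}, and hyperbolic ones were considered for moving branes in \cite{gurari}, where they lead to an asymptotically quadratic potential. To our knowledge the classification, and the plateau for a periodic inflaton with quantized fluxes, are new.

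\section{Three-forms charged under the shift symmetry}\label{sec:bos}

Consider a scalar $\varphi$, three-forms $C^A$ with $A=1,\dots,n$, and any further fields $\psi$, which may include the metric, fermions and auxiliary fields. The Lagrangian density ${\cal L}$ is local, with any number of derivatives. Gauge invariance is imposed by letting it depend on the three-forms only through the densities $F^A$, defined by $dC^A=F^Ad^4x$. The shift acts as
\begin{equation}
\delta\varphi=1 \ , \qquad \delta C=N^TC \ , \qquad \delta\psi=0 \ . \label{shift}
\end{equation}
The real matrix $N$ has to be constant for $\delta F$ to be gauge invariant. A matter field that transforms under the shift can be made neutral by a $\varphi$-dependent redefinition. This cannot be done for $C$ without spoiling its gauge transformation, and so $N$ has a physical meaning. We require $\delta{\cal L}$ to be a total derivative, by which we always mean that its Euler--Lagrange derivatives vanish identically.

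Define the invariant field strengths $\hat F$ and an affine flow $g_\beta$ on $\mathbb R^n$ by
\begin{equation}
\hat F=e^{-\varphi N^T}F \ , \qquad g_\beta(q)=e^{\beta N}q+\int_0^\beta dy\ e^{yN}m \ , \label{flow}
\end{equation}
where the vector $m$ is determined as follows. Let $E_A$ be the Euler--Lagrange derivative of $\delta{\cal L}$ with respect to $F^A$, treated as an independent field. The vanishing of the derivative with respect to $C^A$ says that $dE_A=0$. This holds for all field configurations, because every four-form is locally exact. A local function with this property is a constant, which we call $m_A$. It follows that $\delta{\cal L}-m\cdot F$ has vanishing Euler--Lagrange derivatives even when the $F^A$ are independent fields. Since
\begin{equation}
\delta\big(g_\varphi(0)\cdot\hat F\big)=(e^{\varphi N}m)\cdot\hat F=m\cdot F \ ,
\end{equation}
this quantity is the variation of ${\cal L}_0\equiv{\cal L}-g_\varphi(0)\cdot\hat F$. In the variables $(\varphi,\hat F,\psi)$ the variation is just $\partial/\partial\varphi$, which commutes with Euler--Lagrange derivatives. The field equations of ${\cal L}_0$ in these variables therefore contain $\varphi$ only through its derivatives.

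The three-form equations integrate to $\delta{\cal L}/\delta F^A=-q_A$, with constant fluxes $q_A$. Together with the other field equations, these are the equations of ${\cal L}_q={\cal L}+q\cdot F$ with $F$ unconstrained. The added term accounts for the usual boundary term \cite{dj,gls}. Using $q\cdot F=(e^{\varphi N}q)\cdot\hat F$ we find
\begin{equation}
{\cal L}_q={\cal L}_0+\rho(\varphi)\cdot\hat F \ , \qquad \rho(\varphi)=g_\varphi(q) \ , \qquad \rho'=N\rho+m \ . \label{master}
\end{equation}
\emph{To all orders in derivatives, the fluxes and the undifferentiated inflaton enter the field equations only through the source term $\rho\cdot\hat F$.} Conversely, any $N$, $m$ and ${\cal L}_0$ with shift-invariant equations define an invariant theory. The shift permutes the branches,
\begin{equation}
\varphi\to\varphi+\beta \ , \qquad q\to g_{-\beta}(q) \ , \label{branches}
\end{equation}
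and leaves $\rho$ unchanged. The model of \cite{ks} has $n=1$, $N=0$ and $\rho=q+m\varphi$.

\subsection{Flux quantization}\label{sec:quant}

In the presence of membranes the fluxes are quantized \cite{bp}. They lie in $\Gamma=q_0+\Lambda$, where $\Lambda\subset\mathbb R^n$ is the rank $n$ lattice of membrane charges. We say that $\varphi$ has period $\ell$ if (\ref{branches}) with $\beta=\ell$ is a gauge identification, which requires $g_\ell(\Gamma)=\Gamma$. The monodromy $M=e^{\ell N}$ then maps $\Lambda$ onto itself. Its determinant $e^{\ell\,{\rm tr}N}$ is positive, so in a basis of $\Lambda$
\begin{equation}
M\in SL(n,\mathbb Z) \ , \qquad {\rm tr}\,N=0 \ . \label{sl}
\end{equation}

This determines the exponentials $e^{\nu\varphi}$ that can occur in $\rho$. If $\nu$ is an eigenvalue of $N$, then $e^{\ell\nu}$ is an algebraic unit, that is, a root of a monic integer polynomial with constant term $\pm1$. Every such $\nu$ occurs for some $n$. Indeed, the companion matrix of the minimal polynomial of $e^{\ell\nu}$ is a diagonalizable element of $GL(d,\mathbb Z)$. It therefore equals $e^{\ell N}$ for a complex matrix $N$ with eigenvalue $\nu$. It suffices to regard $N$ as a real operator on $\mathbb C^d=\mathbb R^{2d}$, with $m=0$ and $\Gamma=(\mathbb Z+i\mathbb Z)^d$.

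Quantization also restricts the behaviour at large field. Suppose that $\rho(\varphi_k)$ is bounded along some sequence with $|\varphi_k|\to\infty$, and let $j_k$ be the integer part of $\varphi_k/\ell$. The points
\begin{equation}
\rho(j_k\ell)=g_{j_k\ell-\varphi_k}\big(\rho(\varphi_k)\big)
\end{equation}
are bounded and belong to the discrete set $\Gamma$. Two of them with different $j_k$ must coincide, and then the orbit is closed. Hence \emph{on each branch, either $\rho(\varphi)$ is periodic or $|\rho(\varphi)|\to\infty$ in both directions.}

\subsection{One and two three-forms}\label{sec:two}

For $n=1$, eq.~(\ref{sl}) gives $N=0$. \emph{For a periodic inflaton and one quantized three-form, the only possible source term is $(q+m\varphi)F$, with $m\ell\in\Lambda$.}

For $n=2$, a traceless $N$ obeys $N^2=-\det N$, and there are three cases.
\begin{itemize}
\item If $\det N=0$, then $\rho=q+\varphi(Nq+m)+\frac12\varphi^2Nm$ is a polynomial, as in \cite{biv,himz}.
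\item If $\det N=b^2>0$, then ${\rm tr}\,M=2\cos b\ell$ is an integer, so $b\ell\geq\pi/3$. The function $\rho$ is trigonometric, with period at most $6\ell$.
\item If $\det N=-a^2<0$, then ${\rm tr}\,M=2\cosh a\ell$ is an integer $t\geq3$. This is the hyperbolic case (\ref{quant}).
\end{itemize}
In the hyperbolic case $N$ is invertible. We can then set $m=0$ by moving the origin of $q$ to the fixed point of the flow and absorbing a term linear in $\hat F$ into ${\cal L}_0$. In an eigenbasis of $N$,
\begin{equation}
\rho_\pm=q_\pm e^{\pm a\varphi} \ . \label{hyp}
\end{equation}
Every $t\geq3$ is realized. Put $\lambda=e^{a\ell}$, so that $\lambda^2=t\lambda-1$, and take
\begin{equation}
q_\pm=\varepsilon\,(n_1+n_2\lambda^{\pm1}) \ , \qquad n_1,n_2\in\mathbb Z \ , \label{lattice}
\end{equation}
where $\varepsilon$ is the unit of membrane charge. The monodromy $q_\pm\to\lambda^{\pm1}q_\pm$ acts as $(n_1,n_2)\to(-n_2,\,n_1+tn_2)$, and it preserves
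\begin{equation}
\rho_+\rho_-=\varepsilon^2Q \ , \qquad Q=n_1^2+t\,n_1n_2+n_2^2 \ . \label{Q}
\end{equation}
Since $\lambda$ is irrational, $Q$ is a nonzero integer on every branch with nonzero flux. A falling exponential is thus always accompanied by a rising one, and their product is small when the membrane charge is small.

\section{The general stabilizer coupling in supergravity}\label{sec:sugra}

We use the superconformal formalism \cite{fvp}, with compensator $S_0$. The three-form multiplets \cite{gates,bpgg} are chiral projections of real superfields $U^A$ of Weyl weight two,
\begin{equation}
Y^A=S_0^3S^A\propto\Sigma(U^A) \ .
\end{equation}
We choose the constant factor so that the auxiliary component of $Y^A$ is $\frac12(F^A/\sqrt{-g}+iD^A)$ up to fermions, with $D^A$ real and unconstrained. This differs by a phase from \cite{dudas}. The inflaton multiplet has lowest component $\Phi=\varphi+i\chi$, and $Z^i$ are any other chiral multiplets. The general two-derivative Lagrangian is
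\begin{equation}
{\cal L}=[\Omega]_D+[{\cal W}]_F \ , \qquad \Omega=-3|S_0|^2e^{-K/3} \ , \qquad {\cal W}=S_0^3W \ , \label{action}
\end{equation}
where $[\ ]_F$ includes the hermitian conjugate. On a flux branch one can treat the $S^A$ as ordinary chiral multiplets with superpotential $W_q=W+q\cdot S$ \cite{bpgg,gls,flms}.

We first find the F-terms that are total derivatives. Let $h$ be a holomorphic function of Weyl weight three, and let $I$ label the multiplets $S_0,\Phi,Z^i$, with auxiliary fields $G^I$. The bosonic part of $[h]_F$ is
\begin{equation}
{\rm Re}(h_A)\,F^A+\sqrt{-g}\,\big[\,2\,{\rm Re}(h_IG^I)-{\rm Im}(h_A)\,D^A\big] \ ,
\end{equation}
where subscripts denote derivatives. If this is a total derivative, varying $G^I$ and $D^A$ gives $h_I=0$ and ${\rm Im}\,h_A=0$. A real holomorphic function is constant, and the weight forbids an additive constant in $h$. Therefore
\begin{equation}
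[h]_F\ \text{is a total derivative}\quad\Longleftrightarrow\quad h=c_AY^A \ , \quad c_A\in\mathbb R \ . \label{lemma}
\end{equation}
The implication from right to left, fermions included, is the defining property of the three-form multiplet.

By a shift symmetry we now mean any holomorphic vector field $\delta$ on the space of chiral multiplets which preserves the Weyl weights, has $\delta\Phi=1$, and changes (\ref{action}) by a total derivative. It must also take three-form multiplets into three-form multiplets, so $\delta F^A=[\delta Y^A]_F$ must be a total derivative. By (\ref{lemma}),
\begin{equation}
\delta Y=N^TY
\end{equation}
for a constant real matrix $N$. The linear action assumed in (\ref{shift}) is thus the only possibility. We can make $S_0$ and $Z^i$ neutral by replacing them, locally, with their values at the point where the complexified orbit of $\delta$ meets a fixed slice $\Phi={\rm const}$. For $S_0$ this is a K\"ahler transformation. In the coordinates
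\begin{equation}
S_0 \ , \quad \Phi \ , \quad Z^i \ , \quad \hat S=e^{-\Phi N^T}S
\end{equation}
the symmetry is then simply $\partial/\partial\varphi$.

Next evaluate $\delta{\cal L}=[\delta\Omega]_D+[\delta{\cal W}]_F$ on an arbitrary metric, with constant scalars and with all other fields set to zero. The result is $-\frac16\sqrt{-g}\,R\,\delta\Omega$, which is a total derivative only if $\delta\Omega=0$. So $[\delta{\cal W}]_F$ is a total derivative by itself, and (\ref{lemma}) gives
\begin{equation}
\delta W=m\cdot S=(e^{\Phi N}m)\cdot\hat S
\end{equation}
for a real vector $m$. Integrating in $\Phi$ and adding the flux term, we obtain
\begin{equation}
K=k(\chi,\hat S,\bar{\hat S},Z,\bar Z) \ , \qquad W_q=w(\hat S,Z)+\rho(\Phi)\cdot\hat S \ , \label{general}
\end{equation}
where $\rho(\Phi)=g_\Phi(q)$ is the analytic continuation of the function in (\ref{master}). \emph{Up to field redefinitions, (\ref{general}) is the most general shift-symmetric theory of the form (\ref{action}).} Conversely, any $k$, $w$, $N$ and $m$ give an invariant action, with $\delta U=N^TU$.

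We did not assume that the K\"ahler metric is invertible. Some of the $Z^i$ may therefore be Lagrange multipliers, as in the parent actions that define the more general three-form multiplets of \cite{flms,lmms}.

\subsection{Stabilizer potentials}

In a stabilizer model there are no fields $Z^i$, the K\"ahler metric is regular and positive at $S=0$, and an R-symmetry rotates all the $S^A$ with the same phase as $W$. Then $w=w_0\cdot\hat S$ for a constant vector $w_0$. On a trajectory with $\hat S=0$ and constant $\chi$,
\begin{equation}
V=e^k\,k^{A\bar B}f_A\bar f_B \ , \qquad f(\Phi)=w_0+\rho(\Phi) \ . \label{V}
\end{equation}
The matrix $e^kk^{A\bar B}$ is positive and independent of $\varphi$. The arbitrary function in (\ref{klr}) is thus replaced by a solution of $f''=Nf'$.

The potential (\ref{V}) is a quadratic function of $\rho(\varphi)$ with positive definite leading part. By Section~\ref{sec:quant}, for a periodic inflaton with quantized fluxes it is either periodic or divergent in both directions. The potential (\ref{plateau}) on the whole real line is then impossible for every $n$. The most one can ask for is a plateau of finite but arbitrary length, and we obtain this in Section~\ref{sec:models}.

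\subsection{The Starobinsky model}

If quantization is ignored, one three-form with $N=-a$ and $m=0$ gives $f=w_0+qe^{-a\Phi}$, and hence (\ref{plateau}). The standard supergravity form of the Starobinsky model \cite{cecotti} is of this type. Write it as
\begin{equation}
K=-3\ln(T+\bar T-|S|^2) \ , \qquad W_q=(\mu T+q)\,S \ ,
\end{equation}
with $\mu$ real. Both $\Omega$ and ${\cal W}=\mu TY$ are invariant under
\begin{equation}
\delta T=aT \ , \quad \delta S=\frac a2S \ , \quad \delta S_0=-\frac a2S_0 \ , \quad \delta Y=-aY \ ,
\end{equation}
and this remains true when the stabilizing term $|S|^4/(T+\bar T)$ of \cite{kl} is included in the logarithm. With $T=e^{a\Phi}$ and $a^2=2/3$, the field $\varphi$ is canonical on $S=\chi=0$, and $V=\frac1{12}(\mu+qe^{-a\varphi})^2$.

In \cite{dudas} the flux is imaginary relative to $\mu$, so the shift moves ${\rm Im}\,T$. Placing the four-form in the other real component of the auxiliary field makes the shift of the inflaton itself an exact symmetry. However, ${\rm tr}\,N\neq0$, so no nontrivial shift preserves a flux lattice. A second three-form removes this obstruction.

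\section{Plateau inflation with a periodic inflaton}\label{sec:models}

We take two three-form multiplets with the hyperbolic monodromy (\ref{hyp}) and the lattice (\ref{lattice}). Write $\hat S^\pm=u_\pm\cdot s$, where $u_\pm$ are real unit vectors with $u_+\cdot u_-=c\geq0$. As a special case of (\ref{general}) we choose
\begin{align}
K&=\chi^2+(1-\gamma\chi^2)\,|s|^2-\zeta|s|^4 \ , \nonumber\\
W_q&=f(\Phi)\cdot s \ , \qquad f=w_0+q_-e^{-a\Phi}u_-+q_+e^{a\Phi}u_+ \ , \label{model}
\end{align}
with $w_0$ real. We consider a branch with $q_-<0<q_+$, so that $Q<0$. The simplest is $(n_1,n_2)=(-1,1)$, which has $Q=2-t$.

The line $\chi=s=0$ is the fixed locus of $s\to e^{i\theta}s$ and $(\Phi,s)\to(\bar\Phi,\bar s)$. These are symmetries of the bosonic Lagrangian, so the restriction to the line is an exact truncation. On it the kinetic terms are $-\frac12(\partial\varphi)^2-\frac12(\partial\chi)^2-|\partial s|^2$.

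The transverse masses are computed as in \cite{klr}. At $\chi=0$ we have $K_\Phi=0$ and $K^{\Phi\bar\Phi}=2$. To second order in $s$, the stabilizer F-terms give
\begin{equation}
K^{A\bar B}D_AW\,\overline{D_BW}=(1+2\zeta|s|^2)\,|f|^2+(2+2\zeta)\,|f\cdot s|^2 \ .
\end{equation}
At $s=0$ the potential is $e^{\chi^2}|f(\varphi+i\chi)|^2/(1-\gamma\chi^2)$. The symmetries forbid quadratic terms mixing $\chi$ and $s$, so to second order in these fields
\begin{align}
V={}&|f|^2+\big[(1+\gamma)|f|^2+|f'|^2-f\cdot f''\big]\chi^2 \nonumber\\
&+(1+2\zeta)|f|^2|s|^2+(2\zeta-1)|f\cdot s|^2+2|f'\cdot s|^2 \ , \label{expansion}
\end{align}
with $f$ evaluated at $\varphi$. For the function in (\ref{model}),
\begin{equation}
f''=a^2(f-w_0) \ , \qquad |f'|^2=a^2\big(|f-w_0|^2-4c\,\varepsilon^2Q\big) \ ,
\end{equation}
and therefore
\begin{equation}
m_\chi^2=2\Big(1+\gamma-\frac{a^2}4\Big)|f|^2+2a^2\Big(\big|w_0-\tfrac12f\big|^2-4c\,\varepsilon^2Q\Big) \ .
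\end{equation}
The last bracket is non-negative because $cQ\leq0$. We conclude that \emph{for $\zeta\geq1/2$ and $\gamma\geq a^2/4$, every scalar other than the inflaton has squared mass at least $2V$ at every point of the trajectory.} During slow roll this bound is $6H^2$.

\subsection{Two stabilizers}

For $c<1$ the vector $s$ has two independent components, and the three-forms have ordinary kinetic terms. Let $\mu>0$ and set
\begin{equation}
w_0=\mu\,(u_--\sigma u_+) \ , \qquad \sigma=\frac{\varepsilon^2|Q|}{\mu^2} \ .
\end{equation}
The choice of the $u_+$ component tunes the vacuum energy to zero. Measuring $\varphi$ from the point where $\rho_-=-\mu$, we get $f=\mu(1-e^{-a\Phi})(u_-+\sigma e^{a\Phi}u_+)$ and
\begin{equation}
V=\mu^2\big(1-e^{-a\varphi}\big)^2\big(1+2c\,\sigma e^{a\varphi}+\sigma^2e^{2a\varphi}\big) \ . \label{V2}
\end{equation}
This potential increases for all $\varphi>0$. At $\varphi=0$ it has a supersymmetric Minkowski vacuum, in which one combination of the stabilizers is massless.

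\subsection{One stabilizer}

Both the tuning and the massless multiplet can be avoided, at the price of writing the three-forms in first-order form as in \cite{flms,lmms}. Take neutral chiral multiplets $s$ and $X_\pm$, the K\"ahler potential (\ref{model}) with a single $s$, and
\begin{equation}
w=\mu s+X_+(s-\hat S^+)+X_-(s-\hat S^-)
\end{equation}
in (\ref{general}). The multipliers $X_\pm$ identify $s$ with both $\hat S^+$ and $\hat S^-$. On a flux branch the $\hat S^\pm$ are unconstrained and impose $X_\pm=\rho_\pm(\Phi)$. What remains is (\ref{model}) with $u_\pm=c=1$ and $w_0=\mu$. With the same origin for $\varphi$ as before,
\begin{equation}
V=\mu^2\big(1-e^{-a\varphi}+\sigma e^{a\varphi}\big)^2 \ . \label{V1}
\end{equation}
The propagating fields are exactly those of \cite{dudas}. The function $f$ increases strictly from $-\infty$ to $+\infty$, so it has one simple zero. For all values of $\mu$ and $\varepsilon$ this zero is a supersymmetric Minkowski vacuum, and by (\ref{expansion}) all four real scalars have squared mass $2f'^2>0$ there.

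As $\varepsilon/\mu\to0$, both (\ref{V2}) and (\ref{V1}) converge to (\ref{plateau}), with all their derivatives, on any bounded interval. The plateau ends where $\sigma e^{a\varphi}\sim1$, so its length is
\begin{equation}
\Delta\varphi\simeq\frac2a\,\ln\frac{\mu}{\varepsilon\sqrt{|Q|}} \ .
\end{equation}
The longest plateaus lie on the branches with the smallest $|Q|$. For $t=3$ one has $a\ell=\ln\frac{3+\sqrt5}2\simeq0.962$, and the Starobinsky exponent corresponds to $\ell\simeq1.18$.

\subsection{Corrections and slow-roll predictions}

Let us now add arbitrary corrections that respect the symmetry, including higher powers and derivatives of the four-forms. By (\ref{master}), the flux still enters only through $\rho\cdot\hat F$. We assume that at zero flux the vacuum energy is positive and all matter fields other than $\varphi$ are stabilized or auxiliary, so that they can be eliminated smoothly near $\rho=0$. Invariance under (\ref{branches}) then fixes the two-derivative Einstein-frame Lagrangian to be
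\begin{equation}
\frac{{\cal L}_{\rm eff}}{\sqrt{-g}}=\frac12R-\frac12{\cal Z}(\rho)(\partial\varphi)^2-{\cal V}(\rho) \ ,
\end{equation}
where ${\cal Z}$ and ${\cal V}$ are smooth and have no other dependence on $q$ or $\varphi$. We normalize $\varphi$ so that ${\cal Z}(0)=1$, which leaves the product $a\ell$ unchanged, and expand
\begin{equation}
\ln{\cal V}=\ln{\cal V}(0)+2v_-\rho_-+2v_+\rho_++O(|\rho|^2) \ .
\end{equation}
The plateau is the part of the trajectory that passes close to the fixed point $\rho=0$. Its flatness does not require any Taylor coefficient of ${\cal V}$ or ${\cal Z}$ to be small.

Take the generic case $v_-\neq0$ and a branch with $v_-q_-<0$, and define
\begin{equation}
x=-v_-\rho_- \ , \qquad \kappa=-v_+v_-\,\varepsilon^2Q \ ,
\end{equation}
so that $v_+\rho_+=\kappa/x$ by (\ref{Q}). In the models above $\kappa=c\sigma$ to leading order. Using $d/d\varphi=a(\rho_+\partial_+-\rho_-\partial_-)$, the derivatives with respect to the canonical field are
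\begin{equation}
\frac{{\cal V}'}{\cal V}=2a\Big(x+\frac\kappa x\Big)+O(|\rho|^2) \ , \qquad
\frac{{\cal V}''}{\cal V}=-2a^2\Big(x-\frac\kappa x\Big)+O(|\rho|^2) \ . \label{derivs}
\end{equation}
Suppose that along $\rho_+=0$ the potential descends without critical points until inflation ends at a finite $x$, as it does in those models. The region beyond a small fixed $x_0$ then contributes a number of e-folds that stays bounded as $\varepsilon\to0$.

Consider a large number $N_e$ of e-folds, with $\varepsilon N_e$ held fixed. For $\kappa\geq0$ set
\begin{equation}
\vartheta=4a^2N_e\sqrt\kappa \ , \qquad 0\leq\vartheta<\pi \ .
\end{equation}
If horizon exit occurs at $x_*$ of order $1/N_e$, then $|\rho|=O(x)$ for $x\geq x_*$, and
\begin{equation}
N_e=\int_{x_*}^{x_0}\frac{(1+O(x))\,dx}{2a^2(x^2+\kappa)}+O(1)
=\frac1{2a^2\sqrt\kappa}\arctan\frac{\sqrt\kappa}{x_*}+O(\ln N_e) \ .
\end{equation}
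To leading order the solution is $x_*=\sqrt\kappa\cot(\vartheta/2)$, which is indeed of order $1/N_e$. Inserting it into (\ref{derivs}), with $n_s-1=2{\cal V}''/{\cal V}-3({\cal V}'/{\cal V})^2$ and $r=8({\cal V}'/{\cal V})^2$, we find
\begin{equation}
n_s=1-\frac2{N_e}\,\vartheta\cot\vartheta \ , \qquad
r=\frac8{a^2N_e^2}\,\frac{\vartheta^2}{\sin^2\vartheta} \ , \qquad
a=\frac1\ell\,{\rm arccosh}\,\frac t2 \ . \label{nsr}
\end{equation}
The errors are $O(\ln N_e/N_e^2)$ in $n_s$ and $O(\ln N_e/N_e^3)$ in $r$. For $\kappa<0$ the same steps apply with imaginary $\vartheta$. \emph{At this order and at given $a$, all symmetric corrections affect $n_s$ and $r$ only through $\vartheta$.}

The same pair of exponentials appears when an $R^3$ term is added to the Starobinsky model, and its effect on $n_s$ and $r$ is known from that setting \cite{r3}. Here the form of the potential follows from the symmetry, and the size of the rising exponential is set by the membrane charge.

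As an example take (\ref{V1}) with $a^2=2/3$, $t=3$, $Q=-1$ and $N_e=55$. For $\varepsilon\to0$, eq.~(\ref{nsr}) gives $n_s\simeq0.964$ and $r\simeq0.004$, in agreement with Planck \cite{planck}. For $\mu=160\,\varepsilon$ it gives $\vartheta\simeq0.92$, $n_s\simeq0.974$ and $r\simeq0.005$. This agrees with the value $n_s=0.974\pm0.003$ obtained by combining ACT with Planck, lensing and baryon acoustic oscillation data \cite{act}.

Two further assumptions are shared with \cite{ks,dudas}. Instantons can break the continuous shift to its gauged subgroup, and the periodic terms they generate must be small. Membrane nucleation must also be slow during inflation. The tension of a supersymmetric membrane is proportional to the jump of $W$ across it \cite{bflms}, which vanishes at $S=0$. The membranes must therefore be non-BPS objects, whose tension is an input from the ultraviolet theory.

\section{Hyperbolic monodromy in string theory}

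The monodromy around a boundary divisor of a complex structure moduli space is quasi-unipotent \cite{schmid}, which is why the usual axions give polynomial $\rho$. Other loops in moduli space are not restricted in this way.

Consider the type IIB orientifold of a product of three two-tori \cite{kst}, with complex structures $\tau_{1,2,3}$ and axio-dilaton $\tau_0$. Omitting the K\"ahler moduli and constant factors, the tree-level theory has \cite{gvw,kst}
\begin{equation}
K=-\sum_{i=0}^3\ln{\rm Im}\,\tau_i \ , \qquad W=P_F-\tau_0P_H \ .
\end{equation}
The polynomials $P_F$ and $P_H$ have degree at most one in each of $\tau_{1,2,3}$, and their coefficients are the RR and NS flux integers, which we take to be even. Let $\omega,\omega'=(1\pm\sqrt5)/2$, and put $p_i=\tau_i-\omega$ and $p_i'=\tau_i-\omega'$. The combination
\begin{equation}
B=p_1p_2'+p_1'p_2=2\tau_1\tau_2-\tau_1-\tau_2-2
\end{equation}
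has integer coefficients. We choose
\begin{equation}
P_H=b_H(\tau_3)\,B \ , \qquad P_F=b_F(\tau_3)\,B+\xi\,p_1p_2+\xi'\,p_1'p_2' \ ,
\end{equation}
where $b_H$ and $b_F$ are linear with even coefficients, $\xi\in2\mathbb Z[\omega]$, and $\xi'$ is obtained from $\xi$ by $\omega\to\omega'$. The last two terms of $P_F$ are Galois conjugates, so their sum has even integer coefficients.

The variables $z_i=p_i/p_i'$ satisfy ${\rm Im}\,z_i=\sqrt5\,{\rm Im}\,\tau_i/|p_i'|^2$. Set $z_{1,2}=ie^{\Phi\pm Z}$, and make the K\"ahler transformation that divides $W$ by $p_1'p_2'e^\Phi$. Up to a constant in $K$, the result is
\begin{align}
K&=-\ln\big[\cos(\chi+{\rm Im}Z)\,\cos(\chi-{\rm Im}Z)\ {\rm Im}\,\tau_0\ {\rm Im}\,\tau_3\big] \ , \nonumber\\
W&=2i\,(b_F-\tau_0b_H)\cosh Z-\xi\,e^{\Phi}+\xi'\,e^{-\Phi} \ .
\end{align}
The field $\varphi$ is canonical on $\chi=Z=0$, and it appears only through $\rho_+=-\xi e^{\Phi}$ and $\rho_-=\xi'e^{-\Phi}$. The two RR fluxes contained in $\xi$ are dual to three-forms descending from $C_6$ \cite{lmms}. They do not contribute to the D3 tadpole, because the intersection pairing and the NS flux are invariant under the shift, while the two flux components are rescaled by it.

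The modular transformation $\tau_i\to(2\tau_i+1)/(\tau_i+1)$, $i=1,2$, sends $z_i\to\omega^{-4}z_i$. It is therefore the gauge identification
\begin{equation}
\varphi\to\varphi-4\ln\omega \ , \qquad \xi\to\omega^4\xi \ ,
\end{equation}
which realizes (\ref{quant}) with $a=1$ and $t=\omega^4+\omega^{-4}=7$. The axion circle is a closed geodesic, so the complex structure stays in a compact region of moduli space however many periods are traversed.

This example establishes only that the symmetry and its action on quantized fluxes occur in string theory. A model of inflation would also need a stabilizer sector, and K\"ahler moduli that stay fixed in the presence of the plateau energy. We leave this problem open.

\begin{thebibliography}{99}
\small
\bibitem{inflation} A.~H.~Guth, Phys.\ Rev.\ D {\bf 23} (1981) 347; A.~D.~Linde, Phys.\ Lett.\ B {\bf 108} (1982) 389.
\bibitem{freese} K.~Freese, J.~A.~Frieman and A.~V.~Olinto, Phys.\ Rev.\ Lett.\ {\bf 65} (1990) 3233.
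\bibitem{monodromy} E.~Silverstein and A.~Westphal, arXiv:0803.3085; L.~McAllister, E.~Silverstein and A.~Westphal, arXiv:0808.0706; F.~Marchesano, G.~Shiu and A.~M.~Uranga, arXiv:1404.3040.
\bibitem{dvali} G.~Dvali, hep-th/0507215.
\bibitem{ks} N.~Kaloper and L.~Sorbo, arXiv:0811.1989; N.~Kaloper, A.~Lawrence and L.~Sorbo, arXiv:1101.0026.
\bibitem{kyy} M.~Kawasaki, M.~Yamaguchi and T.~Yanagida, hep-ph/0004243.
\bibitem{klr} R.~Kallosh, A.~Linde and T.~Rube, arXiv:1011.5945.
\bibitem{dudas} E.~Dudas, ``Three-form multiplet and Inflation,'' JHEP {\bf 12} (2014) 014, arXiv:1407.5688.
\bibitem{bk} BICEP/Keck Collaboration, arXiv:2110.00483.
\bibitem{starobinsky} A.~A.~Starobinsky, Phys.\ Lett.\ B {\bf 91} (1980) 99.
\bibitem{alpha} J.~Ellis, D.~V.~Nanopoulos and K.~A.~Olive, arXiv:1307.3537; S.~Ferrara, R.~Kallosh, A.~Linde and M.~Porrati, arXiv:1307.7696; R.~Kallosh, A.~Linde and D.~Roest, arXiv:1311.0472.
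\bibitem{biv} S.~Bielleman, L.~E.~Ib\'a\~nez and I.~Valenzuela, arXiv:1507.06793.
\bibitem{himz} A.~Herr\'aez, L.~E.~Ib\'a\~nez, F.~Marchesano and G.~Zoccarato, arXiv:1802.05771.
\bibitem{flms} F.~Farakos, S.~Lanza, L.~Martucci and D.~Sorokin, arXiv:1706.09422.
\bibitem{lmms} S.~Lanza, F.~Marchesano, L.~Martucci and D.~Sorokin, arXiv:1907.11256.
\bibitem{dkl} G.~D'Amico, N.~Kaloper and A.~Lawrence, arXiv:1709.07014.
\bibitem{ny} M.~Nitta and R.~Yokokura, arXiv:1810.12678.
\bibitem{dhsw} X.~Dong, B.~Horn, E.~Silverstein and A.~Westphal, arXiv:1011.4521.
\bibitem{ccw} M.~Cicoli, F.~Cominelli and A.~Westphal, arXiv:2612.37393.
\bibitem{scaling} C.~P.~Burgess, M.~Cicoli, F.~Quevedo and M.~Williams, arXiv:1404.6236; C.~Cs\'aki, N.~Kaloper, J.~Serra and J.~Terning, arXiv:1406.5192.
\bibitem{pl} Pirzada and T.~Li, arXiv:2607.29520.
\bibitem{guendelman} E.~I.~Guendelman, gr-qc/9901017.
\bibitem{karananas} G.~K.~Karananas, arXiv:2604.01272.
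\bibitem{ss} J.~Scherk and J.~H.~Schwarz, Nucl.\ Phys.\ B {\bf 153} (1979) 61; A.~Dabholkar and C.~Hull, hep-th/0210209.
\bibitem{hlm} F.~Hassler, D.~L\"ust and S.~Massai, arXiv:1405.2325.
\bibitem{gurari} G.~Gur-Ari, arXiv:1310.6787.
\bibitem{dj} M.~J.~Duncan and L.~G.~Jensen, Nucl.\ Phys.\ B {\bf 336} (1990) 100.
\bibitem{gls} K.~Groh, J.~Louis and J.~Sommerfeld, arXiv:1212.4639.
\bibitem{bp} R.~Bousso and J.~Polchinski, hep-th/0004134.
\bibitem{fvp} D.~Z.~Freedman and A.~Van Proeyen, \emph{Supergravity}, Cambridge University Press (2012).
\bibitem{gates} S.~J.~Gates, Jr., Nucl.\ Phys.\ B {\bf 184} (1981) 381.
\bibitem{bpgg} P.~Bin\'etruy, F.~Pillon, G.~Girardi and R.~Grimm, hep-th/9603181.
\bibitem{cecotti} S.~Cecotti, Phys.\ Lett.\ B {\bf 190} (1987) 86.
\bibitem{kl} R.~Kallosh and A.~Linde, arXiv:1306.3214.
\bibitem{r3} Q.-G.~Huang, arXiv:1309.3514; T.~Asaka et al., arXiv:1507.04344; D.~Y.~Cheong, H.~M.~Lee and S.~C.~Park, arXiv:2002.07981.
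\bibitem{planck} Planck Collaboration, arXiv:1807.06211.
\bibitem{act} T.~Louis et al.\ (ACT Collaboration), arXiv:2503.14452.
\bibitem{bflms} I.~Bandos, F.~Farakos, S.~Lanza, L.~Martucci and D.~Sorokin, arXiv:1803.01405.
\bibitem{schmid} W.~Schmid, Invent.\ Math.\ {\bf 22} (1973) 211.
\bibitem{kst} S.~Kachru, M.~B.~Schulz and S.~Trivedi, hep-th/0201028.
\bibitem{gvw} S.~Gukov, C.~Vafa and E.~Witten, hep-th/9906070.
\end{thebibliography}

\end{document}
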